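# A short proof of Ren's theorem on the Lee filtration of torus links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ren computed the $s$-invariant of every orientation of a positive torus link, over every field, and the quantum filtration on its rational Lee homology. We give a short proof of both results. The first follows from one coarse bound on Khovanov homology and a diagram chase. The second follows from the first by a triangularity argument, which also works in every characteristic greater than the number of components.

## 1. Introduction

Fix a field $\mathbb F$ and positive integers $n,m$. Put $d=\gcd(n,m)$, $n_1=n/d$ and $m_1=m/d$. For $p\ge q\ge 0$ with $p+q=d$, let $T(n,m)_{p,q}$ be the positive torus link $T(n,m)$ with $q$ components reversed. Put $k=p-q$.

**Theorem A.** *Over every field,*
$$s(T(n,m)_{p,q})=(n_1k-1)(m_1k-1)-2q .$$

**Theorem B.** *The Lee homology of $T(n,m)$ is supported in the homological degrees $h=2n_1m_1pq$. Suppose that $p=q$ or that $k\neq0$ in $\mathbb F$. Put $s=s(T(n,m)_{p,q})$ and $N_r=\binom dr-\binom d{r-1}$. Then*
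$$\sum_j \dim \operatorname{gr}^j\operatorname{Lee}^{h}(T(n,m))\,z^j
= z^{3h+s-1}\sum_{r=0}^qN_rz^{2r}\cdot\begin{cases}1,&p=q,\\ 1+z^2,&p>q.\end{cases}$$

### Previous work

Theorem A, and Theorem B over $\mathbb Q$, are the main theorems of Ren [Ren, Theorems 1.1 and 1.2]. They settle a conjecture of Pardon [P] and imply the adjunction inequality in $\#\overline{\mathbb{CP}^2}$ conjectured in [MMSW]. The case $n=m$, $p=q$ of Theorem A was proved earlier in [MMSW].

Ren's is the only proof of the general statements that I know. Nahm [N] recently simplified a related computation of Ren and Willis [RW]. His argument concerns cables with $p-q=1$, where the Lee generator lies in the top homological degree. For $T(n,n)$ with $p-q\geq 2$ it does not.

### What is new

We keep the skein resolutions of Stošić [St1, St2], which Ren also uses, and Ren's reduction from $T(n,m)$ to $T(n,n)$. Both are short and are proved again here. The three laborious parts of Ren's proof are replaced.

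1. Ren bounds the Khovanov homology of $T(n,n)$ and $T(n+1,n)$ by two staircase functions. This requires six inequalities and an analysis of when they are strict [Ren, Theorem 2.1, Lemma 5.3]. We use one coarse bound for all the links that occur, and its proof takes a few lines (Lemma 4).

2. Ren proves that a saddle induces an isomorphism of extremal Khovanov groups. This requires identifying skein maps with cobordism maps and proving that a certain integral Khovanov group of $T(n+1,n)$ is torsion. We need none of these statements. We instead track injectivity of $H^h(F^jC)\to H^h(C)$. For even $h$ this property passes through the skein sequences, because Lee homology vanishes in odd degrees.

3. Ren deduces Theorem B using the symmetric group action of [GLW], a verification of equivariance with signs, and branching rules. We exhibit a basis adapted to the filtration, with no group action and no sign computation.

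The extension of Theorem B to positive characteristic is a by-product, and partly answers a question in [Ren, §6]. We make no claim about Theorem B when the characteristic divides $p-q>0$. No result of [Ren] is used.

## 2. Preliminaries

### Standard facts

Let $C(D)$ be the filtered Bar-Natan complex of an oriented diagram $D$. It is built from $A=\mathbb F[X]/(X^2-X)$, where $1$ and $X$ have quantum degrees $1$ and $-1$. In characteristic other than $2$ it is equivalent to Lee's filtered complex [MTV]. We denote its homology by $\operatorname{Lee}$ in every characteristic.

Let $F^jC$ be the subcomplex in quantum degrees at least $j$, and write
$$\iota_C^{h,j}\colon H^h(F^jC)\to H^h(C),\qquad Kh^{h,j}(C)=H^h(F^jC/F^{j+1}C).$$
The second group is Khovanov homology over $\mathbb F$. The filtration degree $\deg v$ of a nonzero class is the largest $j$ with $v\in\operatorname{im}\iota^{h,j}$. The shifts $[a]$ and $\{b\}$ raise the homological and quantum degrees. An exact sequence of filtered complexes is understood to be exact on each $F^j$, and we freely replace its terms by filtered homotopy equivalent ones.

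We use only the following basic facts [Kh, Lee, BN, Ra, BW, Tu, MTV]. See also [Sch, §2] for links in arbitrary characteristic.

**(F1)** The filtered homotopy type of $C(D)$ is a link invariant, and $C(D\sqcup D')=C(D)\otimes C(D')$. All quantum degrees have the parity of the number of components.

**(F2)** $\operatorname{Lee}(L)$ has a basis $\{\mathfrak s_o\}$ indexed by the orientations of $L$. The class $\mathfrak s_o$ is represented on the $o$-oriented resolution by labelling each circle $X$ or $1-X$, according to the checkerboard colour on its left.

If $o$ reverses the sublink $L'$, then $\mathfrak s_o$ has the **even** homological degree $h=2\operatorname{lk}(L',L\setminus L')$. Reorienting $L$ by $o$ shifts the complex by $[-h]\{-3h\}$.

For the given orientation $o$ one sets $s(L)=\deg\mathfrak s_o+1$. This number is unchanged by reversing all components, and $s(L\sqcup L')=s(L)+s(L')-1$.

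**(F3)** An oriented cobordism made of isotopies and $r$ saddles induces a map that lowers $\deg$ by at most $r$. If an orientation $o$ of the source extends over the cobordism and induces $o'$ on the target, then $\mathfrak s_o$ maps to a nonzero multiple of $\mathfrak s_{o'}$.

**(F4)** Let $D_0$ be the oriented resolution of a positive crossing of $D$. Let $D_1$ be the other resolution, with any orientation, and put $c=n_-(D_1)-n_-(D)$, where $n_-$ counts negative crossings. There is an exact sequence
$$0\to C(D_1)[c+1]\{3c+2\}\to C(D)\to C(D_0)\{1\}\to0 .$$

### Two elementary lemmas

**Lemma 1.** *Fix $h,j$ and write $\iota=\iota^{h,j}$.*

*(a) If $\iota_C$ is not injective, then $Kh^{h-1,i}(C)\ne0$ for some $i<j$.*

*(b) Let $0\to E\to C\to Q\to0$ be exact, with $H^{h-1}(Q)=0$ and $\iota_Q$ injective. If $\iota_E$ is injective, so is $\iota_C$. If $\iota_C$ is surjective, so is $\iota_E$.*

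*Proof.* (a) The kernel of $\iota_C$ is a quotient of $H^{h-1}(C/F^jC)$. The complex $C/F^jC$ is an iterated extension of the complexes $F^iC/F^{i+1}C$ with $i<j$.

(b) We have a commutative diagram with exact rows:
$$\begin{array}{ccccccc}
&&H^h(F^jE)&\to&H^h(F^jC)&\to&H^h(F^jQ)\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&H^h(E)&\to&H^h(C)&\to&H^h(Q).
\end{array}$$
Suppose $\iota_C(x)$ lies in the subspace $H^h(E)$. Since $\iota_Q$ is injective, $x$ comes from some $y\in H^h(F^jE)$, and then $\iota_E(y)=\iota_C(x)$. Both claims follow. ∎

The *normalized complex* of a closed braid $D$ is $C(D)\{-\ell\}$, where $\ell$ is the writhe minus the number of strands. Its quantum degrees are even.

**Lemma 2.** *Let $C$ be the normalized complex of a closed positive braid, possibly empty. Let $\mathfrak s_+$ and $\mathfrak s_-$ be the generators for the braid orientation and its reverse.*

*(a) $\deg \mathfrak s_\pm=0$. In particular, $\iota_C^{0,2}$ is not surjective.*

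*(b) After possibly negating $\mathfrak s_-$, the class $\mathfrak s_++\mathfrak s_-$ lies in the image of $\iota_C^{0,2}$.*

*(c) $\iota_C^{1,j}$ is injective for $j\le2$.*

*Proof.* We have $C^{-1}=0$ and $C^0=F^0C^0$. The quotient $C^0/F^2C^0$ is the line spanned by $X\otimes\dots\otimes X$, and each of the cycles $\mathfrak s_\pm$ projects to this vector up to sign. This gives (a) and (b). It also shows that $C^0=\mathbb F\mathfrak s_++F^2C^0$. So every boundary in $C^1$ is the boundary of an element of $F^2C^0$, which gives (c). ∎

By (a), $s(T(a,b))=(a-1)(b-1)$ for the positive orientation. This includes the empty link $T(0,0)$.

## 3. The links $T(n,n)$

### The skein sequences

Let $\tau_n$ be the positive full twist on $n$ strands. For $0\le b<n$, let $C_{n,\pm b}$ be the normalized complex of the closure of
$$\tau_n\,\sigma_1^{\pm1}\sigma_2^{\pm1}\cdots\sigma_b^{\pm1},$$
with all signs equal. The normalizing constant of $C_{n,i}$ is $\ell=n^2-2n+i$. Write $T_n=C_{n,0}$, and let $T_0=\mathbb F$ be the complex of the empty link.

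**Lemma 3.** *For $2\le b<n$ there are exact sequences*
$$0\to C_{n-2,2-b}[2n-2]\{2n+2\}\to C_{n,1-b}\to C_{n,-b}\to0,\tag{$-$}$$
$$0\to C_{n-2,b-2}[2n-1]\{2n+2\}\to C_{n,b}\to C_{n,b-1}\to0.\tag{$+$}$$
*They also exist for $b=1<n$, with left-hand terms $(T_{n-2}\otimes A)[2n-2]\{2n+1\}$ and $(T_{n-2}\otimes A)[2n-1]\{2n+3\}$ respectively.*

*Proof.* Let $\beta$ be the braid defining the right-hand term, and apply (F4) to the last crossing of $\beta\sigma_b$. Then $D_1$ is the closure of $\beta e_b$, where $e_b$ is the cap-cup tangle. After removing a kink in case $(-)$, this is the closure of $\tau_n\sigma_1^{\pm1}\cdots\sigma_{b-1}^{\pm1}e_b$.

To identify this link, first omit $\tau_n$. Slide the cup around the closure to the bottom of the braid. Strand $b+1$, together with the cap and cup, then closes up position $b$.

- If $b\ge2$, this is a kink at the crossing $\sigma_{b-1}^{\pm1}$. Removing it leaves the closure of $\sigma_1^{\pm1}\cdots\sigma_{b-2}^{\pm1}$ on $n-2$ strands.
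- If $b=1$, we obtain the trivial closed $(n-2)$-braid and a split unknot.

These isotopies take place in the solid torus, and inserting a full twist is the effect of a homeomorphism of the solid torus. Hence $D_1$ represents the link in the statement.

Orient $D_1$ by reversing the one strand that enters $\beta$ at position $b+1$. This gives the braid orientation after the isotopy. That strand has $2n-2$ crossings in $\tau_n$, all of which become negative. In case $(-)$ it also passes through $\sigma_b^{-1}$, which becomes positive. So $c=2n-3$ in case $(-)$ and $c=2n-2$ in case $(+)$.

Let the middle term be $C_{n,i}$, and let $i'$ be the second index of the left-hand term. After normalization, the quantum shift in (F4) becomes $3c+2-(4n-8)+i'-i$. For $b\ge2$ we have $i'-i=1$ in case $(-)$ and $-2$ in case $(+)$. For $b=1$ the values are $0$ and $-1$. These give the stated shifts. ∎

The complexes $C_{n,1-n}$ and $C_{n-1,n-2}$ belong to the same knot $T(n,n-1)=T(n-1,n)$, and both have $\ell=n^2-3n+1$. For $n\ge2$ we therefore obtain a chain
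$$T_n=C_{n,0}\to C_{n,-1}\to\dots\to C_{n,1-n}\simeq C_{n-1,n-2}\to\dots\to C_{n-1,0}=T_{n-1}.\tag{1}$$
Let $\mathcal L_n$ be the set of its terms, and put $\mathcal L_1=\{T_1,T_0\}$ and $\mathcal L_0=\{T_0\}$. Apply Lemma 3, with $n-1$ in place of $n$ in $(+)$. The kernels of the arrows in (1) are of three types.

- **(I)** The first kernel is $T_{n-2}[2n-2]\{2n\}\oplus T_{n-2}[2n-2]\{2n+2\}$.
- **(II)** Each other kernel to the left of $\simeq$ is $K[2n-2]\{2n+2\}$ with $K\in\mathcal L_{n-2}$.
- **(III)** Each kernel to the right of $\simeq$ is a direct sum of complexes $K[2n-3]\{t\}$ with $t\ge2n$. Here $K\in\mathcal L_{n-2}\setminus\{T_{n-2}\}$ is the normalized complex of a positive braid on $n-3$ strands.

### A bound on Khovanov homology

**Lemma 4.** *If $L\in\mathcal L_n$ and $Kh^{h,j}(L)\ne0$, then there is an integer $a\ge0$ with*
$$h\le2a(n-a),\qquad j-h\ge2a,$$
*and at least one of these inequalities is strict unless $a=0$ or $L=T_n$.*

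*Proof.* Induct on $n$. For $n\le1$ take $a=0$. For $n\ge2$, the long exact sequences show that $Kh^{h,j}$ is nonzero either for $T_{n-1}$ or for the kernel of an arrow to the right of $L$ in (1).

In the first case, keep the integer $a$ supplied for $T_{n-1}\in\mathcal L_{n-1}$. The first inequality becomes strict if $a>0$.

In the second case, the shifts in (I)–(III) raise $h$ by at most $2n-2$ and raise $j-h$ by at least $2$. Since
$$2a(n-2-a)+(2n-2)=2(a+1)(n-a-1),$$
we may replace the integer $a$ supplied for $\mathcal L_{n-2}$ by $a+1$. If $L\ne T_n$, only (II) and (III) occur. They raise $j-h$ by at least $3$, so the second inequality is strict. ∎

### The main step

**Proposition 5.** *Let $n=p+q$ with $p\ge q\ge0$. Put $h=2pq$ and $j=h+2q+2$. Then $\iota^{h,j}_{T_n}$ is not surjective.*

*Proof.* Induct on $q$. The case $q=0$ is Lemma 2(a). Let $q\ge1$, and put
$$p'=p-1,\quad q'=q-1,\quad h'=2p'q'=h-(2n-2),\quad j'=h'+2q'+2=j-2n .$$
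We will use the identity
$$2a(n-a)=h-2(p-a)(q-a)$$
and its analogue for $n-2,p',q',h'$.

We claim that $\iota^{h,j}$ is injective for $T_{n-1}$ and for all kernels of types (II) and (III). In each case a failure gives, by Lemma 1(a), a nonzero Khovanov group, to which we apply Lemma 4. Recall that all quantum degrees are even.

*The complex $T_{n-1}$.* A failure gives $Kh^{h-1,i}(T_{n-1})\ne0$ with $i\le h+2q$. Then $a\le q$, and since $q\ge1$,
$$h-1\le2a(n-1-a)=h-2(p-a)(q-a)-2a\le h-2.$$
This is a contradiction.

*Type (II).* The map is $\iota_K^{h',j'-2}$. A failure gives $Kh^{h'-1,i}(K)\ne0$ with $i\le h'+2q'-2$. Then $a<q'$, so
$$h'-1\le h'-2(p'-a)(q'-a)\le h'-2.$$
This is again a contradiction.

*Type (III).* The map is $\iota_K^{h'+1,j-t}$, where $j-t\le j'$. If $q'=0$, then $h'=0$ and $j'=2$, so it is injective by Lemma 2(c). If $q'>0$, a failure gives $Kh^{h',i}(K)\ne0$ with $i\le h'+2q'$. Then $a\le q'$ and $h'\le h'-2(p'-a)(q'-a)$. Hence $a=q'>0$, and both inequalities of Lemma 4 are equalities. This is impossible because $K\ne T_{n-2}$.

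This proves the claim. Since $h$ is even, $H^{h-1}$ vanishes for every term of (1), by (F2). Applying Lemma 1(b) along (1) from right to left shows that $\iota^{h,j}$ is injective for $C_{n,-1}$.

Now apply Lemma 1(b) to the first arrow. If $\iota^{h,j}$ were surjective for $T_n$, it would be surjective for the kernel (I), and so for its summand $T_{n-2}[2n-2]\{2n\}$. But on that summand it is $\iota^{h',j'}_{T_{n-2}}$, which is not surjective by induction. ∎

By Proposition 5, some generator $\mathfrak s_o\in H^{2pq}(T_n)$ has degree at most $2pq+2q$. Every orientation in this homological degree gives $T(n,n)_{p,q}$, up to overall reversal. Undoing the normalization and reorienting by (F2), we obtain
$$s(T(n,n)_{p,q})\le(2pq+2q)+(n^2-2n)-6pq+1=k(k-1)+1-n.\tag{2}$$
The right-hand side equals $(k-1)^2-2q$.

## 4. Proof of Theorem A

We return to $p+q=d$. In a suitably framed tubular neighbourhood $S^1\times D^2$ of $T(n_1,m_1)$, the link $T(n,m)$ is $S^1\times\{d\text{ points}\}$. So its components can be permuted arbitrarily by isotopies. Any two have linking number $n_1m_1$.

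**Upper bound.** Induct on $n_1+m_1$. The case $n=m$ is (2). Otherwise we may assume $m>n$, by symmetry. Then $T(n,m)$ is the closure of $\tau_n\beta$, where $\beta=(\sigma_1\cdots\sigma_{n-1})^{m-n}$.

Working outwards from the innermost strand, join each strand between $\tau_n$ and $\beta$ to the corresponding closing arc by a saddle. These $n$ saddles respect any orientation, because $\tau_n$ is a pure braid. They turn $T(n,m)_{p,q}$ into
$$T(n,n)_{n_1p,n_1q}\sqcup T(n,m-n)_{p,q}.$$
By (F2), (F3), inequality (2) and induction,
$$\begin{aligned}
s(T(n,m)_{p,q})&\le s(T(n,n)_{n_1p,n_1q})+s(T(n,m-n)_{p,q})-1+n\\
&\le n_1k(n_1k-1)+(n_1k-1)\big((m_1-n_1)k-1\big)-2q\\
&=(n_1k-1)(m_1k-1)-2q .
\end{aligned}$$

**Lower bound.** Choose any $q$ disjoint pairs of components. The other components form $T'=T(n_1k,m_1k)$. Disjoint arcs in $D^2$ give disjoint annuli that are bounded by the pairs and miss $T'$. Cutting each annulus along a spanning arc leaves a disc. Thus $q$ saddles lead from the split union of $T'$ and $q$ unknots to $T(n,m)_{p,q}$. They induce a map
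$$\Phi\colon \operatorname{Lee}^0(T')\otimes A^{\otimes q}\longrightarrow W:=\operatorname{Lee}^0(T(n,m)_{p,q})\tag{3}$$
that lowers $\deg$ by at most $q$.

The generator $\mathfrak s_+\otimes X^{\otimes q}$ has degree $s(T')-1-q$. By (F3), it maps to a nonzero multiple of a generator for an orientation of type $(p,q)$. Hence
$$s(T(n,m)_{p,q})\ge s(T')-2q=(n_1k-1)(m_1k-1)-2q .\qquad∎$$

## 5. Proof of Theorem B

Number the components $1,\dots,d$. For $S\subset\{1,\dots,d\}$, let $\mathfrak s_S$ be the generator for the orientation obtained from the positive one by reversing $S$. In $\operatorname{Lee}(T(n,m))$ it has homological degree $2n_1m_1|S|(d-|S|)$. This proves the statement about the support.

It also shows that $\operatorname{Lee}^h(T(n,m))=W\{3h\}$, and that $W$ has the basis $\{\mathfrak s_S:|S|\in\{p,q\}\}$. Each of these basis vectors has degree exactly $s-1$ in $W$. Let $W_r\subset W$ be the subspace of classes of degree at least $s-1+2r$. Then $W_0=W$, and no $\mathfrak s_S$ lies in $W_1$. We must compute $\dim W_r/W_{r+1}$.

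Let $x_i$ be the projection onto the span of the $\mathfrak s_S$ with $i\in S$. By (F2), it is induced by multiplication by $X$ or $1-X$ at a point of component $i$. Hence
$$x_iW_{r+1}\subset W_r .$$
Write $x_B=\prod_{i\in B}x_i$.

### The vectors

Call $B=\{b_1<\dots<b_r\}\subset\{1,\dots,d\}$ a *ballot set* if $r\le q$ and $b_i\ge2i$ for all $i$. By the classical ballot theorem, there are $N_r$ ballot sets of size $r$. Let $a_i$ be the $i$-th smallest element outside $B$. Then $a_i<b_i$.

Extend $\{a_1,b_1\},\dots,\{a_r,b_r\}$ arbitrarily to a list of $q$ disjoint pairs, and let $\Phi_B$ be the corresponding map (3). Take $\mathfrak s_\pm\in\operatorname{Lee}^0(T')$ as in Lemma 2(b), and define
$$v_B^\pm=\Phi_B\big(\mathfrak s_\pm\otimes1^{\otimes r}\otimes X^{\otimes(q-r)}\big).$$
When $p=q$ we use only $v_B^+$. Theorem A says that $s(T')=s+2q$, so
$$\deg v_B^\pm\ge(s+2q-1)+r-(q-r)-q=s-1+2r.$$
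Together with Lemma 2(b), this gives
$$v_B^\pm\in W_r,\qquad v_B^++v_B^-\in W_{r+1}.\tag{4}$$

The element $1=X+(1-X)$ is the sum of the two generators of the unknot. By (F3), $v_B^\pm$ is therefore a combination of exactly $2^r$ generators $\mathfrak s_S$, all with nonzero coefficients. These sets $S$ contain one member of each of the first $r$ pairs, in all possible ways, and they agree outside those pairs. They have size $q$ for $v_B^+$ and size $p$ for $v_B^-$.

The next argument adapts the classical leading-term argument for the standard basis of a two-row Specht module; compare [HR].

**Lemma 6.** *Fix a sign and $r\le q$. The vectors $v_B=v_B^\pm$, for ballot sets $B$ of size $r$, are linearly independent modulo $W_{r+1}$.*

*Proof.* Suppose that $\sum c_{B'}v_{B'}\in W_{r+1}$ with some coefficient nonzero. Among the sets with nonzero coefficient, choose $B$ with the largest sum of elements. Applying $x_B$ gives
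$$\sum c_{B'}\,x_Bv_{B'}\in W_1 .$$
The vector $x_Bv_B$ is a nonzero multiple of a single generator, so it is not in $W_1$. For a contradiction, it suffices to show that all the other terms lie in $W_1$.

Let $B'\ne B$ with $c_{B'}\ne0$. The set $B'$ consists of the larger members of its first $r$ pairs. So $B$ cannot contain exactly one member of each of these pairs, for its sum would then be smaller than that of $B'$. Since $|B|=r$, there are two possibilities.

- $B$ contains both members of one of these pairs. Then $x_Bv_{B'}=0$.
- $B$ contains an element $i$ outside these pairs. Then $x_iv_{B'}$ is $0$ or $v_{B'}$. So $x_Bv_{B'}$ is $0$ or $x_{B\setminus\{i\}}v_{B'}$, which lies in $W_1$ by (4). ∎

### Counting

If $p=q$, Lemma 6 gives $\dim W_r/W_{r+1}\ge N_r$ for $0\le r\le q$. These bounds add up to $\binom dq=\dim W$. So they are equalities, and all other graded pieces vanish.

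Now let $p>q$, with $p-q\ne0$ in $\mathbb F$. The operator
$$\pi=\frac{x_1+\dots+x_d-q}{p-q}$$
kills each $v_B^+$, fixes each $v_B^-$, and maps $W_{r+1}$ into $W_r$. By (4), the vectors
$$v_B^+\quad(|B|=r),\qquad\qquad v_B^++v_B^-\quad(|B|=r-1)\tag{5}$$
lie in $W_r$.

They are independent modulo $W_{r+1}$. Indeed, applying $\pi$ to a relation gives a relation modulo $W_r$ among the $v_B^-$ with $|B|=r-1$. By Lemma 6, the coefficients of the second family vanish. By Lemma 6 again, so do those of the first.

As $r$ runs from $0$ to $q+1$, the list (5) contains $2\binom dq=\dim W$ vectors in total. So for each $r$ it is a basis of $W_r/W_{r+1}$, and
$$\sum_r\dim(W_r/W_{r+1})\,z^{2r}=(1+z^2)\sum_{r=0}^qN_rz^{2r}.$$
In both cases, multiplying by $z^{3h+s-1}$ gives Theorem B. ∎
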